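\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Sharp Stability Classification of Yukawa-Screened Black Holes with Corrected Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the local thermodynamic stability of the Einstein--nonlinear Maxwell--Yukawa black hole with corrected entropy, for all charges and screening lengths. The results hold for every positive superposition of Yukawa potentials, including Reissner--Nordstr\"om. If the Hawking temperature is retained, no entropy correction moves the pole of the heat capacity, contrary to a recent graphical study. If the mass is retained, we find a necessary and sufficient condition on the entropy for the classical order of stable and unstable branches to survive. Logarithmic corrections always satisfy it. The correction $\eta e^{-S_0}$ gives at most three Davies points. It gives at most one, for all charges and all screenings, exactly when $\eta$ lies between the two numbers $3e^{(5\pm\sqrt{10})/2}/(8\pm4\sqrt{10})$, that is, between about $-1.617$ and $8.603$. Finally, a logarithm together with $N$ exponential terms allows at most $N+1$ stable black holes at a given temperature, or $N+2$ in anti-de Sitter space. Both bounds are attained.
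\end{abstract}

\maketitle

\section{Introduction}

A Reissner--Nordstr\"om (RN) black hole of fixed charge has positive heat capacity near extremality and negative heat capacity when it is large. The two branches meet at a single pole, the Davies point \cite{davies}. Nonlinear electrodynamics \cite{bi,bronnikov} changes the distribution of field energy outside the horizon and may change this pattern. Mazharimousavi and Halilsoy \cite{mh} constructed the Einstein--Maxwell--Yukawa (EMY) black hole, whose electric potential is $qe^{-\alpha r}/r$, and located its extremal curve and a heat-capacity pole numerically. Its de Sitter extension was studied in \cite{chabab}.

Quantum effects are a second source of change. They add logarithmic \cite{km,dmb,sen} and exponential \cite{cg} terms to the Bekenstein--Hawking entropy $S_0$, which are often collected as
\begin{equation}
S=S_0+\xi\ln S_0+\frac{\gamma}{S_0}+\eta e^{-S_0}. \label{S}
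\end{equation}
Mangut \cite{mangut} recently applied two cases of Eq.~\eqref{S} to the EMY black hole, namely $\xi=-3/2$ alone and $\eta=1$ alone. From plots at five values of the charge, that work concluded that both corrections move the Davies point to a smaller radius.

The exponential term has also been studied for RN \cite{pourhassan}. At fixed mass function it was found to move the Davies point of a five-dimensional Yang--Mills black hole inward \cite{brzo}. Topological methods fix the difference between the numbers of stable and unstable branches \cite{wlm}, and the classification of \cite{zhang} takes the number of temperature extrema as its input. For polynomial equations of state, Descartes' rule of signs controls the number of phases \cite{twm,lumann}. None of these determines the number of branches for a transcendental metric with a transcendental entropy. To our knowledge the thresholds and bounds below are new even for RN.

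The purpose of this paper is to solve that counting problem. We treat all charges, all values of $\xi$ or of $\eta$, and an infinite-dimensional family of screened potentials. The main tool is that the EMY mass function is a linear term plus the Laplace transform of a positive function.

Section II describes the geometry and the properties of it that we need. Section III treats the classical thermodynamics, a general stability criterion, the logarithmic and exponential corrections, and entropies with several exponential terms. Section IV discusses the results. We use Planck units and take $q>0$.

\section{The Screened Background Geometry}

Consider the line element
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2
\end{equation}
and the electric potential
\begin{equation}
\phi(r)=\frac qr\int e^{-\alpha r}\,d\nu(\alpha), \label{phi}
\end{equation}
where $\nu$ is a probability measure on $[0,\infty)$. The EMY case has $\nu$ concentrated at one $\alpha>0$, and RN has $\nu$ concentrated at $\alpha=0$.

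In the Hamiltonian form of nonlinear electrodynamics \cite{bronnikov}, the displacement is $D=q/r^2$ and the energy density is $H(D)/8\pi$. The field equations reduce to
\begin{equation}
\frac{dH}{dD}=2E,\qquad (rf)'=1-r^2H, \label{fe}
\end{equation}
where $E=-\phi'$ and a prime denotes $d/dr$. Since $E$ decreases strictly with $r$, each potential \eqref{phi} defines a strictly convex $H$ with $H(0)=0$.

We write
\begin{equation}
\langle u\rangle=\int d\nu(\alpha)\int_\alpha^\infty u(t,\alpha)\,e^{-rt}\,dt
\end{equation}
and define three positive functions,
\begin{equation}
w=\Big\langle 1-\frac{\alpha^4}{t^4}\Big\rangle,\qquad
g=-w'=\Big\langle t-\frac{\alpha^4}{t^3}\Big\rangle,\qquad
k=w''=\Big\langle t^2-\frac{\alpha^4}{t^2}\Big\rangle. \label{wgk}
\end{equation}
The integrands vanish at $t=\alpha$, so integration by parts gives
\begin{equation}
rg=\Big\langle1+\frac{3\alpha^4}{t^4}\Big\rangle,\qquad
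rk=2\Big\langle t+\frac{\alpha^4}{t^3}\Big\rangle,\qquad
-rk'-3k=4\Big\langle\frac{\alpha^4}{t^2}\Big\rangle. \label{parts}
\end{equation}
In particular $q(rk+2g)=4q\langle t\rangle=4E$. It follows that Eqs.~\eqref{fe} are solved by $H=q^2g/r^2$ and
\begin{equation}
f(r)=1-\frac{2M}{r}+\frac{q^2w(r)}{r}. \label{f}
\end{equation}
For a single Yukawa term, $w=e^{-\alpha r}/r-\alpha\mathcal E_4(\alpha r)$, where $\mathcal E_j(x)=\int_1^\infty t^{-j}e^{-xt}dt$. The recurrence $j\mathcal E_{j+1}=e^{-x}-x\mathcal E_j$ then turns Eq.~\eqref{f} into the metric of \cite{mh,mangut}.

It is convenient to use $s=\pi r^2$ as a second variable, with a subscript $s$ denoting $d/ds$. We put
\begin{equation}
n=-\frac{rk'}{k},\qquad \ell=-\frac{k}{k_s}=\frac{2s}{n},\qquad \mu=-\frac{k_{ss}}{k_s}.
\end{equation}
These functions have the following properties.
\begin{itemize}
\item[(a)] $g$ decreases strictly from $\infty$ to $0$. Also $g\le r^{-2}$ and $k\le2r^{-3}$.
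\item[(b)] $n\ge3$, so $\ell\le2s/3$. Equality holds only for RN. For a single Yukawa term, $n\to3$ as $\alpha\to0$ at fixed $r$.
\item[(c)] $\ell/\sqrt s$ is nondecreasing and $\mu$ is nonincreasing.
\end{itemize}
Properties (a) and (b) follow from Eqs.~\eqref{wgk} and \eqref{parts}. For (c), the Laplace transform of a nonnegative function is log-convex, by the Cauchy--Schwarz inequality. Thus $-k/k'$ is nondecreasing, and it is a constant multiple of $\ell/\sqrt s$. Moreover, the standard identity
\begin{equation}
e^{-rt}=\frac{t}{2\pi}\int_0^\infty y^{-3/2}e^{-t^2/4\pi y}\,e^{-sy}\,dy \label{sub}
\end{equation}
shows that $k$ and $-k_s$ are Laplace transforms of nonnegative functions in the variable $s$ as well. Log-convexity of $-k_s$ is the statement about $\mu$.

\section{Thermal Structure of the Screened Black Holes}

\subsection{Hawking Temperature and Classical Stability}

From now on $r$ is the horizon radius, so that $s=S_0$. The condition $f=0$ gives
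\begin{equation}
M=\tfrac12(r+q^2w),\qquad M'=\tfrac12(1-q^2g),\qquad M''=\tfrac12q^2k>0. \label{M}
\end{equation}
By (a) there is exactly one extremal radius $r_e$, defined by $q^2g(r_e)=1$. Since $M$ is convex, the nondegenerate event horizons are exactly the radii $r>r_e$. Their temperature satisfies
\begin{equation}
T_H=\frac{M'}{2\pi r},\qquad 4\pi r^2T_H'=q^2(g+rk)-1 .
\end{equation}
Now $(g+rk)'=rk'<0$ and $g+rk\le3/r^2$. Hence $T_H$ has exactly one stationary point $r_0$. It is a nondegenerate maximum, and $r_e<r_0\le\sqrt3\,q$.

We call a black hole stable if its heat capacity at fixed charge is positive, and unstable if it is negative. A Davies point is a radius at which this heat capacity diverges. The classical heat capacity $C_0=2\pi rT_H/T_H'$ therefore has the single Davies point $r_0$, with stable black holes below it and unstable ones above it.

Fixing the charge is essential for the EMY solution. With $x=\alpha r$ we have $E=D(1+x)e^{-x}$ and $x^2=b/D$, where $b=\alpha^2q$. It is therefore $b$ that labels the theory. From $M=r/2+\frac12\int_r^\infty u^2H(q/u^2)\,du$, the potential conjugate to $q$ at fixed $b$ is $\Phi=\phi(r)$. At fixed $\Phi$ and $b$ one finds $\alpha q=\Phi xe^x$ and
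\begin{equation}
r=\frac{\Phi x^2e^x}{b},\qquad
4\pi rT_H=1-\Phi^2e^x\int_0^\infty x\,p(v/x)\,e^{-v}dv, \label{gc}
\end{equation}
where $p(u)=1+u-(1+u)^{-3}$. Since $p$ is concave and $p(0)=0$, the function $xp(v/x)$ increases with $x$. So $T_H$ decreases with $r$ wherever it is positive. Every nonextremal EMY black hole thus has negative heat capacity at fixed potential.

\subsection{A Stability Criterion for Corrected Entropies}

Once $S_0$ is replaced by a smooth function $S(r)$, the first law does not allow both $M$ and $T_H$ to be retained \cite{nof,lgo}. There are two natural choices.

Ref.~\cite{mangut} retains $T_H$ and defines an energy by $dU=T_H\,dS$. The heat capacity is then
\begin{equation}
\frac{dU}{dT_H}=\frac{T_HS'}{T_H'}=S_s\,C_0. \label{noshift}
\end{equation}
Its only possible pole is $r_0$, \emph{whatever the correction}. Wherever $S'>0$, its sign is also the classical one. The shifts of the Davies point reported in \cite{mangut} therefore do not follow from the definitions used there, and Eq.~\eqref{noshift} settles the problem for this choice.

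The second choice treats $S$ as the microcanonical entropy of a black hole with mass \eqref{M}. We adopt it for the rest of the paper. A radius is called admissible if $r>r_e$ and $S'>0$, and we consider only such black holes. Their temperature and heat capacity are
\begin{equation}
T=\frac{M'}{S'},\qquad C=\frac{M'S'^2}{M''Z},\qquad Z=S'-\frac{M'S''}{M''}. \label{C}
\end{equation}
Stability means $Z>0$, and the Davies points are the zeros of $Z$. Differentiating and using $M'''/M''=-n/r$, we obtain
\begin{equation}
Z'=-\frac{M'}{rM''}\,\Delta,\qquad
\Delta=rS'''+nS''=\frac{(r^3S'')'}{r^2}+(n-3)S''. \label{Delta}
\end{equation}
The function $\Delta$ does not depend on the charge. Where $S''>0$ we can also write
\begin{equation}
Z=\frac{S''}{k}\Big(\Lambda-\frac1{q^2}\Big),\qquad
\Lambda=g+\frac{kS'}{S''},\qquad
\Lambda'=-\frac{kS'}{rS''^2}\,\Delta. \label{Lambda}
\end{equation}

\begin{result}
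Let $S'>0$ on an open interval $I$, and let $I_+$ be the subset of $I$ where $S''>0$.

(i) For a given $\nu$, some charge admits a stable black hole in $I$ that is larger than an unstable one in $I$ if and only if $\Delta<0$ somewhere on $I_+$.

(ii) This is excluded for all $\nu$, or equivalently for all single Yukawa terms, if and only if
\begin{equation}
(r^3S'')'\ge0\quad\text{on } I_+. \label{crit}
\end{equation}

(iii) If $\Delta\ge0$ on $I_+$ with only isolated zeros, every charge gives at most one Davies point in $I$. Black holes below it are stable and those above it are unstable.
\end{result}

To prove (i), suppose that $\Delta<0$ at $r_1\in I_+$, and choose $q^{-2}=\Lambda(r_1)$. Since $\Lambda>g$, the radius $r_1$ is admissible. There $Z=0$ and $Z'>0$, as required.

Conversely, suppose that $Z(r_1)<0<Z(r_2)$ with $r_1<r_2$. Between $r_1$ and the next zero of $Z$ there is a point with $Z<0$ and $Z'>0$. By Eq.~\eqref{C}, $Z\le0$ forces $S''>0$. By Eq.~\eqref{Delta}, $\Delta<0$ at that point.

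Part (ii) follows from (i), Eq.~\eqref{Delta} and property (b). For (iii), every zero of $Z$ lies in the open set $I_+$, where $Z$ is locally strictly decreasing. A continuous function that crosses each of its zeros downward has at most one zero. This proves Result 1.

We shall use two facts about the ends of the admissible range. First, $Z(r_e)=S'(r_e)$. Second, for the entropies \eqref{S} we have $S'\sim2\pi r$, $S''\to2\pi$, $M'\to1/2$ and $M''\le q^2/r^3$ at large $r$. Hence $Z\to-\infty$.

The direction of the shift follows from $T=T_H/S_s$. If $S_{ss}>0$, then $T'<0$ for $r\ge r_0$, so all Davies points and all stable black holes lie below $r_0$. If $S_{ss}<0$, all Davies points lie above $r_0$. The same formula and Eq.~\eqref{gc} show that no correction with $S_{ss}\ge0$ can stabilize an EMY black hole at fixed potential.

\subsection{Logarithmic Corrections}

For $S=s+\xi\ln s$ we have
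\begin{equation}
S'=\frac{2(s+\xi)}{r},\qquad S''=\frac{2(s-\xi)}{r^2},\qquad (r^3S'')'=2(3s-\xi).
\end{equation}
The last expression is positive wherever $S''>0$, so Result 1(iii) applies.

If $\pi r_e^2+\xi>0$, all radii $r>r_e$ are admissible, and $Z$ runs from a positive value to $-\infty$. Otherwise $\xi<0$ and the admissible range is $s>-\xi$. On this range $\Delta>0$, so $Z$ decreases strictly from a nonpositive initial value. We have shown the following.

\begin{result}
Let $S=s+\xi\ln s$, with any $\nu$ and $q$. If $\pi r_e^2+\xi>0$, there is exactly one Davies point. It is the admissible solution of
\begin{equation}
\frac1{q^2}=g+rk\,\frac{s+\xi}{s-\xi},
\end{equation}
and it lies below $r_0$ for $\xi<0$ and above $r_0$ for $\xi>0$. If $\pi r_e^2+\xi\le0$, every admissible black hole is unstable.
\end{result}

For $\xi=-3/2$, stable black holes therefore exist exactly when $q^2g(\sqrt{3/2\pi})>1$. This minimum charge equals $\sqrt{3/2\pi}$ for RN and is raised by screening.

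The criterion also handles all the terms of Eq.~\eqref{S} at once. Direct differentiation gives
\begin{equation}
(r^3S'')'=6sS_s-8\xi-8\eta\,s^2(s-3)e^{-s}.
\end{equation}
The function $s^2(s-3)e^{-s}$ has its maximum at $s=3+\sqrt3$, where it is less than $0.35$. Suppose that $\eta\ge0$ and $\xi\le-0.35\,\eta$, with $\gamma$ arbitrary. Then $(r^3S'')'>0$ wherever $S'>0$, so each admissible interval contains at most one Davies point. This covers $\xi=-3/2$ and $\eta=1$ taken together.

\subsection{Exponential Corrections}

Now let $S=s+\eta e^{-s}$. A term $\eta e^{-as}$ with $a>0$ reduces to this case, with $\eta$ replaced by $a\eta$, after rescaling lengths. We have
\begin{equation}
S'=2\pi r(1-\eta e^{-s}),\qquad S''=2\pi\big[1+\eta(2s-1)e^{-s}\big],
\end{equation}
and Eq.~\eqref{Delta} becomes
\begin{equation}
\Delta=2\pi n\,(1-\eta\Theta),\qquad \Theta=e^{-s}R,\qquad R=(2s-3)\ell-(2s-1). \label{Theta}
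\end{equation}
The problem is thus reduced to the shape of one function $\Theta$, which depends on neither $q$ nor $\eta$.

Since $\ell_s=\ell\mu-1$, its derivative is
\begin{equation}
\Theta_s=e^{-s}\ell\,(2s-3)\Big[\mu-1+\frac{2}{2s-3}\Big].
\end{equation}
By (c), the bracket decreases strictly on each of $(0,3/2)$ and $(3/2,\infty)$. So $\Theta$ has at most one stationary point in each interval. By (b) and (c), $\ell$ tends to $0$ as $s\to0$ and to infinity, at most linearly, as $s\to\infty$. Hence
\begin{equation}
\Theta(0^+)=1,\qquad \Theta(3/2)<0,\qquad \Theta_s(3/2)>0,
\end{equation}
and $\Theta$ tends to zero from above at infinity. It follows that $\Theta$ falls to a negative minimum at some $s_-<3/2$, rises to a positive maximum at some $s_+>3/2$, and then falls to zero.

We need one more fact about $R$. Property (c) gives $\ell_s\ge\ell/2s$. Wherever $s>3/2$ and $R\ge0$, we therefore have
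\begin{equation}
R_s=2(\ell-1)+(2s-3)\ell_s\ \ge\ 1+\frac{2(R+2)}{2s-3}+\frac{R-1}{2s}\ >\ 1 .
\end{equation}
Since $R(3/2)=-2$, there is a unique $s_*>3/2$ with $R(s_*)=1$, and $R>1$ beyond it. At $s_+$ we have $R=R_s>1$, so $s_*<s_+$. We define
\begin{equation}
\eta_\pm=\frac1{\Theta(s_\pm)},\qquad \eta_*=\frac{1}{\Theta(s_*)}=e^{s_*}, \label{thr}
\end{equation}
which satisfy $\eta_-<0<\eta_+<\eta_*$. Also $\eta_+>1$, as Eq.~\eqref{rn} and the comparison following it will show.

If $\eta>1$, the condition $S'>0$ means $r>r_c$, where $\pi r_c^2=\ln\eta$. In that case we put $q_c=g(r_c)^{-1/2}$, and for $\eta\le1$ we put $q_c=0$. Then $S'(r_e)>0$ exactly when $q>q_c$.

\begin{result}
For every $\nu$, $q$ and $\eta$ there are at most three Davies points. More precisely:

(i) If $\eta_-\le\eta\le\eta_+$, there is exactly one Davies point for $q>q_c$, and every admissible black hole is unstable for $q\le q_c$.

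(ii) If $\eta<\eta_-$ or $\eta_+<\eta<\eta_*$, a nonempty open set of charges has three Davies points. In order of increasing radius, the branches are stable, unstable, stable and unstable.

(iii) If $\eta\ge\eta_*$, there are at most two Davies points. There is exactly one for $q>q_c$. There are two for $q$ slightly below $q_c$, and the branches are then unstable, stable and unstable.
\end{result}

For the proof, let $J$ be the set of $s>0$ with $e^s>\eta$ and $\eta\Theta>1$. On the admissible range, $Z$ increases on $J$ and decreases elsewhere.

If $\eta<0$, the shape of $\Theta$ shows that $J$ is empty for $\eta\ge\eta_-$ and is an interval around $s_-$ otherwise.

If $\eta>0$, then $J$ does not meet $(0,3/2]$, because $R<1$ there. So $J$ is empty for $\eta\le\eta_+$. For $\eta>\eta_+$, the set where $s>3/2$ and $\eta\Theta>1$ is an interval $(s_1,s_2)$ containing $s_+$. Its right end satisfies $e^{s_2}=\eta R(s_2)>\eta$. If $\eta<\eta_*$, then $s_1>s_*>\ln\eta$, and $J=(s_1,s_2)$. If $\eta\ge\eta_*$, then $s_1\le s_*\le\ln\eta$, and $J=(\ln\eta,s_2)$.

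In all cases $Z$ has at most three intervals of strict monotonicity, and hence at most three zeros. We now take the three regimes in turn.

In case (i), $Z$ decreases strictly to $-\infty$. Its initial value is $S'(r_e)>0$ if $q>q_c$. Otherwise the initial value is $-M'S''/M''\le0$, evaluated at $r_c$. This proves (i).

In case (ii) it suffices to find a point of $J$ with $S''>0$ at which the charge $q=\Lambda^{-1/2}$ exceeds $q_c$. For that charge $Z$ starts positive, has a simple upward zero, and tends to $-\infty$. It therefore changes sign three times, and this persists under small changes of $q$.

When $\eta<\eta_-$, we have $q_c=0$. At the left end of $J$, where $\eta\Theta=1$ and $s<3/2$,
\begin{equation}
S''=2\pi\eta(2s-3)\ell e^{-s}>0 .
\end{equation}
Points of $J$ near this end have the required properties. When $\eta_+<\eta<\eta_*$, we have $S''>0$ for all $r\ge r_c$. By Eq.~\eqref{Lambda}, $\Lambda$ decreases strictly from $\Lambda(r_c)=q_c^{-2}$ until $s=s_1$. So points of $J$ near $s_1$ give $q>q_c$. This proves (ii).

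In case (iii), $\Lambda$ rises strictly from $q_c^{-2}$ to a maximum at $s_2$ and then falls strictly to zero. The statements follow by counting the solutions of $\Lambda=q^{-2}$ in Eq.~\eqref{Lambda}. This completes the proof of Result 3.

For RN the thresholds are explicit. Here $\ell=2s/3$, so $\Theta=\frac13(4s^2-12s+3)e^{-s}$, $s_\pm=(5\pm\sqrt{10})/2$ and $s_*=3$. Thus
\begin{equation}
\eta_\pm^{\rm RN}=\frac{3\,e^{(5\pm\sqrt{10})/2}}{8\pm4\sqrt{10}},\qquad \eta_*^{\rm RN}=e^3, \label{rn}
\end{equation}
with $\eta_-^{\rm RN}\simeq-1.617$ and $\eta_+^{\rm RN}\simeq8.603$.

Any screening makes $\ell<2s/3$. This raises $\Theta$ for $s<3/2$ and lowers it for $s>3/2$, so
\begin{equation}
\eta_-<\eta_-^{\rm RN},\qquad \eta_+>\eta_+^{\rm RN},\qquad \eta_*>e^3 .
\end{equation}
On the other hand, $\Theta$ tends to its RN form as $\alpha\to0$. Therefore $[\eta_-^{\rm RN},\eta_+^{\rm RN}]$ is exactly the set of coefficients for which every EMY black hole, of any charge and screening length, has at most one Davies point. For $\eta=1$ there is exactly one at every charge, and it lies below $r_0$.

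\subsection{Pressure and Several Exponential Corrections}

The pressure in \cite{mangut} is a derivative of the free energy along the one-parameter family of horizons. The temperature varies along this family. To obtain an isothermal response we use instead the cosmological pressure $P\ge0$ \cite{kubiznak}. It adds $8\pi Pr^2/3$ to $f$ and $PV$ to $M$, where $V=4\pi r^3/3$. The mass remains convex, so event horizons are still characterized by $M'>0$.

The black holes at temperature $T>0$ are the admissible zeros of
\begin{equation}
F(s)=M_s-TS_s=\frac{1-q^2g}{4\pi r}+2Pr-TS_s . \label{F}
\end{equation}
Since $\partial F/\partial P=V_s=2r$, implicit differentiation gives
\begin{equation}
C=\frac{TS_s^2}{F_s},\qquad
\kappa_T=-\frac1V\frac{\partial V}{\partial P}\Big|_{T,q}=\frac{3}{\pi rF_s}.
\end{equation}
The compressibility and the heat capacity thus have the same sign and the same poles. Results 1--3 classify $\kappa_T$ at $P=0$ as well.

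We now allow any number of nonperturbative terms,
\begin{equation}
S=s+\xi\ln s+\sum_{j=1}^N\eta_je^{-a_js},\qquad a_j>0, \label{SN}
\end{equation}
with arbitrary real $\xi$ and $\eta_j$.

\begin{result}
For the entropy \eqref{SN} and any $\nu$, $q$ and $T>0$, there are at most $2N+2$ black holes if $P=0$ and at most $2N+3$ if $P>0$. At most $N+1$ and $N+2$ of them, respectively, are stable. For every $N$, $\nu$ and $q$, these bounds are attained by suitable $\eta_j$, $a_j$, $T$ and $P$, with $\xi=0$.
\end{result}

The proof uses Laguerre's extension of Descartes' rule to Laplace transforms \cite{ps}. We include the short argument in the form needed here.

By Eqs.~\eqref{parts} and \eqref{sub},
\begin{equation}
rg=\int_0^\infty h(y)e^{-sy}dy,\qquad
h(y)=\frac{y^{-3/2}}{2\pi}\int d\nu(\alpha)\int_\alpha^\infty\Big(1+\frac{3\alpha^4}{t^4}\Big)t\,e^{-t^2/4\pi y}dt .
\end{equation}
Thus $0<h\le4y^{-1/2}$, and $y^{3/2}h$ is increasing. Put $\Gamma(y)=\int_0^yh$. Then
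\begin{equation}
\frac gr=\frac{\pi\,rg}{s}=\pi\int_0^\infty\Gamma(y)e^{-sy}dy,\qquad
\frac1r=\int_0^\infty y^{-1/2}e^{-sy}dy .
\end{equation}
Differentiating Eq.~\eqref{F}, we find
\begin{equation}
4\pi F_s=\int_0^\infty yK(y)e^{-sy}dy-4\pi T\sum_{j=1}^Na_j^2\eta_je^{-a_js}, \label{Fs}
\end{equation}
where
\begin{equation}
K=4Py^{-3/2}-y^{-1/2}+\pi q^2\Gamma+4\pi T\xi .
\end{equation}
The derivative of this kernel satisfies
\begin{equation}
y^{5/2}\frac{dK}{dy}=-6P+\frac y2+\pi q^2y^{5/2}h ,
\end{equation}
and the right side is strictly increasing. So $K$ is increasing if $P=0$, and is first decreasing and then increasing if $P>0$. Let $y_1,\dots,y_m$ be its sign changes. Then $m\le1$ in the first case and $m\le2$ in the second.

Apply to Eq.~\eqref{Fs} the operator
\begin{equation}
\prod_{i=1}^m(\partial_s+y_i)\prod_{j=1}^N(\partial_s+a_j)^2 .
\end{equation}
It annihilates the sum and multiplies the integrand by $\prod_i(y_i-y)\prod_j(a_j-y)^2$. The new integrand has one sign and is not identically zero, so the resulting function has no zeros.

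By Rolle's theorem, each factor $\partial_s+a=e^{-as}\partial_se^{as}$ lowers the number of zeros, counted with multiplicity, by at most one. Hence $F_s$ has at most $m+2N$ zeros and $F$ has at most $m+2N+1$. Stable black holes are simple upward zeros of $F$, and any two of them are separated by another zero. This gives all the upper bounds.

To attain them, take $\xi=0$ and a large number $L$, and choose
\begin{equation}
a_j=\frac1{\pi L^{4j}},\qquad \eta_j=-\frac{3}{2\pi Ta_jL^{2j}} .
\end{equation}
Then
\begin{equation}
4\pi rF=\Psi(r)-4\pi Tr+8\pi Pr^2,\qquad
\Psi=1-q^2g-6\sum_{j=1}^N\frac{r}{L^{2j}}\,e^{-r^2/L^{4j}} .
\end{equation}
The function $\Psi$ is negative at $r_e/2$. At $r=L^{2j}$, $1\le j\le N$, it is below $1-6/e<0$. At $r=L^{2j+1}$, $0\le j\le N$, it tends to $1$ as $L\to\infty$.

Fix $L$ so large that these signs alternate, and set $P=0$. For small $T$, the function $F$ has the same signs at these points and is negative at $r=1/T>L^{2N+1}$. It therefore has $2N+2$ zeros. A sufficiently small $P>0$ preserves these signs and adds one more zero, because $F$ is then positive at infinity.

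By the upper bound, all these zeros are simple. So $N+1$ of them are upward zeros if $P=0$, and $N+2$ if $P>0$. They are admissible, since $\eta_j<0$ gives $S'>0$ and hence $M'=TS'>0$. This proves Result 4.

\section{Results and Discussion}

We have classified the stable branches of the EMY black hole under logarithmic and exponential entropy corrections, for all parameter values and for every potential of the form \eqref{phi}. The two cases plotted in \cite{mangut} are $\xi=-3/2$ and $\eta=1$. They correspond to $\alpha=1$ in our notation, because that work inserts the rescaled entropy $\alpha^2S_0$ into the corrections. With the Hawking temperature retained, the Davies point does not move in either case. With the mass retained, it does move inward. The logarithmic term then also removes the stable branch altogether below a minimum charge.

The two types of correction differ qualitatively. A logarithm, whatever its coefficient, never creates a second stable window in flat space. In anti-de Sitter space it never produces three stable phases at one temperature, so it cannot produce a triple point among black holes. An exponential term creates a second window exactly in the ranges of Result 3(ii), and each further exponential adds at most one coexisting phase. The correction need not dominate the entropy for this to happen. At the upper RN threshold the new window opens at $S_0\simeq4.08$, where $\eta e^{-S_0}\simeq0.145$.

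Screening works against this effect. It enters the criterion \eqref{Delta} only through $n\ge3$, and it strictly widens the range of $\eta$ with at most one Davies point. This is why the unscreened black hole determines the sharp universal thresholds \eqref{rn}.

As in \cite{mangut}, the entropy is an input that depends only on the horizon area. We have not derived it from a quantum theory or included its backreaction on the metric. One-loop coefficients can depend on the charge \cite{sen}, and a truncated entropy need not be reliable at Planckian radii \cite{chen}. The results are exact statements about the stated entropies. They concern local thermodynamic stability, and the stable asymptotically flat branches are only local minima of the free energy. Extending the criterion \eqref{crit} to charge-dependent corrections is a natural next step.

\end{document}
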